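\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Weighted exponents and Vinogradov's method]{Weighted estimates for strongly singular integrals and the Vinogradov--Korobov exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T_b$ be convolution on the line with the strongly singular kernel $e^{2\pi i|x|^{-b}}/|x|$, $|x|\le1$. We prove that for every $\theta>2/3$ and every weight $w$,
\[
\|T_bf\|_{L^{1,\infty}(w)}\le C\int_{\R}|f|\,M_{L(\log L)^\theta}w .
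\]
In particular, the weak type $(1,1)$ norm is at most $C[w]_{A_1}^{5/3+\varepsilon}$. Conversely, an exponent below $5/3$ would improve the Vinogradov--Korobov bound for a classical family of exponential sums. We find a similar obstruction for the Bochner--Riesz multiplier at the critical index, where it applies to every $A_2$ exponent below $7/6$, and so to the linear bound. The main tool is a version of Vinogradov's estimate for arbitrary separated sets of real numbers.
\end{abstract}

\maketitle

\section{Introduction and statement of the main result}

\subsection{Introduction}
Once an operator is known to be bounded on weighted Lebesgue spaces, the next task is to find how its norm depends on the weight. The dependence is usually expressed through the constants
\[
[w]_{A_p}=\sup_Q\av{w}_Q\av{w^{1-p'}}_Q^{p-1},\qquad [w]_{A_1}=\|Mw/w\|_\infty ,
\]
and $[w]_{A_\infty}=\sup_Qw(Q)^{-1}\int_QM(w\chi_Q)$. Here $\av{f}_Q$ is the average of $|f|$ over the cube $Q$, and $M$ is the Hardy--Littlewood maximal operator. We write $\|g\|_{\theta,Q}$ for the normalized Luxemburg norm on $Q$ associated with $\Phi_\theta(t)=t\log^\theta(e+t)$, and $M_{L(\log L)^\theta}$ for the corresponding maximal operator.

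For Calder\'on--Zygmund operators the optimal power of $[w]_{A_p}$ is $\max\{1,\frac1{p-1}\}$ \cite{Hyt}. Luque, P\'erez and Rela \cite{LPR} showed that it is forced by the growth of the unweighted norms as $p\to1$ and $p\to\infty$. At the endpoint, P\'erez \cite{Per} proved that
\begin{equation}\label{eq:FS}
\|Tf\|_{L^{1,\infty}(w)}\le C\int|f|\,M_{L(\log L)^\theta}w
\end{equation}
for every $\theta>0$ and every weight.

Less is known when the kernel oscillates. Let $B$ be the Bochner--Riesz multiplier $(1-|\xi|^2)_+^{(n-1)/2}$ on $\R^n$, $n\ge2$. The lower bound $\max\{1,\frac1{p-1}\}$ for its $A_p$ exponent was obtained in \cite{LPR}, with no matching upper bound. Sparse domination \cite{CCDO} gives the exponent $2$ at $p=2$. Li, P\'erez, Rivera-R\'ios and Roncal \cite{LPRR} bounded the weak type $(1,1)$ norm by $C[w]_{A_1}[w]_{A_\infty}\log(1+[w]_{A_\infty})$, both for $B$ and for rough homogeneous singular integrals, and regarded this as the limit of the available techniques. For rough kernels the unweighted lower bound is indeed not attained: Honz\'ik and Lerner \cite{HL} proved that the optimal $A_2$ exponent is $3/2$.

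The classical one-dimensional examples of oscillating kernels are the strongly singular integrals of Hirschman \cite{Hir} and Wainger \cite{Wai},
\[
T_bf(x)=\lim_{\varepsilon\to0}\int_{\varepsilon<|y|\le1}\frac{e(|y|^{-b})}{|y|}f(x-y)\,dy,\qquad b>0,
\]
where $e(t)=e^{2\pi it}$. Fefferman \cite{Fef} proved their weak type $(1,1)$. Chanillo \cite{Cha} proved the weighted bounds for $A_p$ and $A_1$ weights; see \cite{BPRV} for a recent proof when $p>1$. We have not found a quantitative form of his endpoint theorem in the literature.

\subsection{Main results}
An example shows where a new exponent can come from. Let $f$ be a sum of point masses along an arithmetic progression. Along a parallel progression, $T_bf$ is essentially a constant sum of the form $\sum m^{-1}e(\lambda m^{-b})$. An $A_1$ weight with constant about $\log\lambda$ can place a fixed share of its mass where this value is taken. So the weighted norm sees the size of an individual exponential sum. The trivial bound for this sum is $\log\lambda$, and the method of Vinogradov and Korobov gives $(\log\lambda)^{2/3}$; see \cite{Wal} for $b=1$ and \cite[Chapter 8]{IK} for the method.

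Our main result extends this saving to all functions and all weights.

\begin{theorem}\label{thm:main}
Let $b>0$ and $\theta>2/3$. Then $T_b$ satisfies \eqref{eq:FS} for every weight $w$ and every $f\in C_c^\infty(\R)$, with $C=C(b,\theta)$. In particular,
\begin{equation}\label{eq:A1}
\|T_b\|_{L^1(w)\to L^{1,\infty}(w)}\le C\,[w]_{A_1}[w]_{A_\infty}^{\theta}\le C\,[w]_{A_1}^{1+\theta},\qquad w\in A_1 .
\end{equation}
\end{theorem}

Taking $\theta=1$ gives the Fefferman--Stein inequality with $M^2w$ on the right. The proof goes through a sparse bound with an $L(\log L)^\theta$ average, Proposition \ref{prop:sparse}. For rough kernels, by contrast, the factor $r'$ in the $(1,r)$ sparse bound cannot be reduced \cite{HL}.

The appearance of Vinogradov's method cannot be avoided.

\begin{theorem}\label{thm:lower}
Let $T$ be $T_b$ or $B$, and let $\theta\ge0$. Suppose that one of the estimates
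\[
\|T\|_{L^1(w)\to L^{1,\infty}(w)}\le C[w]_{A_1}^{1+\theta},\qquad \|T\|_{L^2(w)}\le C[w]_{A_2}^{\frac12+\theta}
\]
holds for all weights in the corresponding class. Let $\lambda\ge2$. If $T=T_b$, then
\begin{equation}\label{eq:sum1}
\Big|\sum_{1\le m\le X}\frac{e(\lambda m^{-b})}{m}\Big|\le C(\log\lambda)^\theta,\qquad X\le\lambda^{1/b}.
\end{equation}
If $T=B$, then
\begin{equation}\label{eq:sum2}
\Big|\sum_{m\in\Z^n,\ 0<|m|\le X}\frac{\cos(2\pi\lambda|m|-n\pi/2)}{|m|^n}\Big|\le C(\log\lambda)^\theta,\qquad X\le\lambda .
\end{equation}
\end{theorem}

We know of no published proof of \eqref{eq:sum1} or \eqref{eq:sum2} with $\theta<2/3$. Thus, up to $\varepsilon$, the exponent $5/3$ in Theorem \ref{thm:main} cannot be lowered without going beyond the Vinogradov--Korobov bound. Likewise, if the lower bound of \cite{LPR} for $B$ is attained at $p=2$, then \eqref{eq:sum2} holds with $\theta=1/2$.

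In Theorem \ref{thm:main} the masses need not lie on a progression, so we need Vinogradov's estimate with no arithmetic structure.

\begin{definition}
A complex measure $\mu$ on $\R$ is \emph{$V$-spread} if $|\mu|(I)\le|I|$ for every interval $I$ with $|I|\ge1/V$.
\end{definition}

\begin{theorem}\label{thm:bilinear}
Let $b>0$ and $\lambda\ge V\ge2$. Let $X,Y$ be intervals with $X-Y\subset[1/4,4]$, and let $\mu,\nu$ be $V$-spread measures on $X$ and $Y$. Then, with constants depending only on $b$,
\[
\Big|\iint e\big(\lambda(x-y)^{-b}\big)\,d\mu(x)\,d\nu(y)\Big|\le C\exp\Big(-c\,\frac{(\log V)^3}{(\log\lambda)^2}\Big).
\]
\end{theorem}

This covers bilinear sums with bounded coefficients over any two $1/V$-separated sets, normalized by $V^{-2}$. The saving has the same form as Vinogradov's for progressions.

Two questions remain open. We do not prove that $2/3$ is the optimal threshold in Theorem \ref{thm:main}, and the true one may be smaller. Also, our upper bounds are one-dimensional: for $B$ we prove only the obstruction in Theorem \ref{thm:lower}.

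\subsection{Outline}
Section \ref{sec:main} deduces Theorem \ref{thm:main} from an estimate at a single scale. Section \ref{sec:large} proves a large values theorem for Weyl sums over spread measures. Section \ref{sec:bilinear} uses it to prove Theorem \ref{thm:bilinear} and the single scale estimate. Section \ref{sec:lower} proves Theorem \ref{thm:lower}. Outside Section \ref{sec:large}, constants may depend on $b$, $n$ and the fixed exponents.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We split $f$ according to the size of its Calder\'on--Zygmund intervals, as in \cite{Fef,Chr,CCDO}, and we split the dual function according to its height. Where that function has size $e^h$, the usual $L^2$ estimate leaves about $h$ scales to be bounded trivially. The new point is to reduce their number to $h^{2/3+\varepsilon}$.

Fix an even smooth $\psi$, supported in $1/2\le|x|\le2$, with $\sum_{j\in\Z}\psi(2^jx)=1$ for $x\neq0$. Put
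\[
K_j(x)=\psi(2^jx)\frac{e(|x|^{-b})}{|x|},\qquad \ell_j=2^{-j(1+b)},\qquad j\ge1 .
\]
Differentiation and integration by parts give, for every interval $I$,
\begin{equation}\label{eq:kernel}
|K_j|\le C2^j,\qquad |K_j'|\le C2^j/\ell_j,\qquad \Big|\int_IK_j\Big|\le C2^j\ell_j .
\end{equation}
The following estimate is proved in Section \ref{sec:single}.

\begin{proposition}\label{prop:single}
Let $2/3<\gamma<1$. Let $h\ge1$ be an integer, $m=\lceil h^\gamma\rceil$ and $m\le s\le j$. Let $F,G$ be supported in an interval $Q$ of length $2^{3-j}$, with $|G|\le e^h$. Suppose that $\av{F}_I\le1$ for each of the $2^s$ equal parts $I$ of $Q$, and $\av{G}_J\le1$ for each of its $2^m$ equal parts $J$. Then
\[
\Big|\int (K_j*F)\,G\Big|\le C s^{-20}|Q| .
\]
\end{proposition}

\subsection{A sparse bound}
We localize as in \cite{KL}. Consider the three dyadic lattices
\[
\{2^{-i}([0,1)+k+(-1)^i\tau):i,k\in\Z\},\qquad \tau=0,\tfrac13,\tfrac23 .
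\]
The middle thirds $\frac13Q$ of all their intervals of a given length partition $\R$. For $|Q|=2^{3-j}$, $j\geq1$, write $j(Q)=j$ and $T_Qf=K_j*(f\chi_{\frac13Q})$. This function is supported in $Q$, and $|T_Qf|\le C\av f_Q$.

The kernel of $T_b$ differs from $\sum_{j\ge1}K_j$ by a bounded function with compact support. Convolution with that function is dominated by $CMf$, which is handled by the inequality $\|Mf\|_{L^{1,\infty}(w)}\le C\int|f|Mw$ of \cite{FS}. For $f\in C_c^\infty$ the series $\sum_jK_j*f$ converges uniformly, by \eqref{eq:kernel}. So it suffices to prove \eqref{eq:FS} for
\[
T=\sum_{Q\in\mathcal F}T_Q,
\]
uniformly over finite families $\mathcal F$ in one of the lattices. From now on, dyadic intervals belong to this lattice.

\begin{proposition}\label{prop:sparse}
Let $\theta>2/3$, and let $f,g$ be bounded. There is a finite dyadic family $\mathcal S$ such that
\[
\Big|\int Tf\cdot g\Big|\le C\sum_{Q\in\mathcal S}|Q|\av f_Q\|g\|_{\theta,Q},
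\]
and the members of $\mathcal S$ strictly inside any $Q\in\mathcal S$ cover at most $|Q|/8$.
\end{proposition}

\begin{proof}
Let $Q_0$ be a dyadic interval on which neither $f$ nor $g$ vanishes a.e. Let $\mathcal P$ consist of the maximal dyadic $P\subset Q_0$ such that $\av f_P>16\av f_{Q_0}$ or $\|g\|_{\theta,P}>16\|g\|_{\theta,Q_0}$. They cover at most $|Q_0|/8$. Let $\mathcal Q$ consist of the members of $\mathcal F$ that lie in $Q_0$ but in no $P\in\mathcal P$. Normalize so that $\av f_{Q_0}=\|g\|_{\theta,Q_0}=1/32$. Then
\begin{equation}\label{eq:stop}
\av f_I\le1,\qquad \av g_I\le\|g\|_{\theta,I}\le1
\end{equation}
for every dyadic $I\subset Q_0$ that is not strictly contained in a member of $\mathcal P$. We claim that
\begin{equation}\label{eq:local}
\Big|\sum_{Q\in\mathcal Q}\int T_Qf\cdot g\Big|\le C|Q_0| .
\end{equation}
The proposition follows by starting from the maximal members of $\mathcal F$ and repeating the construction in each $P\in\mathcal P$ that contains a member of $\mathcal F$.

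For $y\in Q\in\mathcal Q$ put $d_Q(y)=\log_2(|Q|/|P|)$ if $y\in P\in\mathcal P$, and $d_Q(y)=\infty$ if there is no such $P$. By \eqref{eq:stop}, the functions $f\chi_{\{d_Q\ge s\}}$ and $g\chi_{\{d_Q\ge s\}}$ have averages at most $1$ on the $2^s$ equal parts of $Q$. For $1\le s\le j(Q)$ let
\[
f_{Q,s}=f\chi_{\{y\in Q:\ \min(d_Q(y),\,j(Q))=s\}},\qquad a_{Q,s}=\av{f_{Q,s}}_Q .
\]
For fixed $s$, each point lies in at most two of the sets defining the $f_{Q,s}$. Hence, for every dyadic $R\subset Q_0$,
\begin{equation}\label{eq:carleson}
\sum_{Q\in\mathcal Q,\ Q\subset R}a_{Q,s}|Q|\le2|R| .
\end{equation}

Write $g=\sum_hg_h$, where $h$ runs over $1,2,4,\dots$, $g_1=g\chi_{\{|g|\le e\}}$, and $g_h=g\chi_{\{e^{h/2}<|g|\le e^h\}}$ for $h\ge2$. By \eqref{eq:stop}, $\av{g_h}_Q\le Ch^{-\theta}$ for $Q\in\mathcal Q\cup\{Q_0\}$. Fix $2/3<\gamma<\min(\theta,1)$ and put $m=\lceil h^\gamma\rceil$. We estimate the terms $\int T_Qf_{Q,s}\cdot g_h$ in three groups.

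\smallskip
\emph{Terms with $s<m$.} By \eqref{eq:carleson} their sum is at most $Cmh^{-\theta}|Q_0|$.

\smallskip
\emph{Terms with $s\ge m$ and $a_{Q,s}>s^{-16}$.} Since $\sum_sa_{Q,s}\le1$, the part of $g_h$ where $d_Q<m$ contributes at most
\[
C\sum_{Q\in\mathcal Q}\int_{Q\cap\{d_Q<m\}}|g_h|\le Cm\int_{Q_0}|g_h|\le Cmh^{-\theta}|Q_0| .
\]
To the other part we apply Proposition \ref{prop:single}. For fixed $s$, the intervals in this group have total length at most $2s^{16}|Q_0|$, by \eqref{eq:carleson}. So that part contributes at most $C\sum_{s\ge m}s^{-4}|Q_0|\le Ch^{-2}|Q_0|$.

\smallskip
\emph{Terms with $s\ge m$ and $a_{Q,s}\le s^{-16}$.} Fix $s$, and let $u_s=\sum_QT_Qf_{Q,s}$, summed over this group. Expand each summand into its mean on $Q$ and its Haar components $\Delta_R$, $R\subset Q$. By \eqref{eq:kernel}, the mean is at most $C2^{-bj(Q)}a_{Q,s}$, so the means add up to at most $Cs^{-16}$ at each point. Also by \eqref{eq:kernel},
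\[
|\Delta_RT_Qf_{Q,s}|\le Ca_{Q,s}\min\Big(\frac{|R|}{\ell_{j(Q)}},\frac{\ell_{j(Q)}}{|R|}\Big).
\]
These minima have a bounded sum over $Q\supset R$, and over the intervals $R$ containing a given point. By Cauchy--Schwarz, the dyadic square function $S$ of the sum of the Haar components satisfies
\[
S^2\le C\sum_Qa_{Q,s}^2\chi_Q\le Cs^{-16}\sum_Qa_{Q,s}\chi_Q .
\]
Take norms with respect to $dx/|Q_0|$ on $Q_0$, and let $q=2h$. By \eqref{eq:carleson} and the John--Nirenberg inequality, the last sum has $L^{q/2}$ norm at most $Cq$. Burkholder's inequality \cite{Bur} bounds the $L^q$ norm of a Haar series by $q-1$ times that of its square function. Thus $\|u_s\|_q\le Cq^{3/2}s^{-8}$. Since $\|g_h\|_{q'}\le\|g_h\|_\infty^{1/q}\|g_h\|_1^{1/q'}\le C$, this group contributes at most
\[
Ch^{3/2}\sum_{s\ge m}s^{-8}|Q_0|\le Ch^{-1}|Q_0| .
\]

The three groups together give $C(h^{\gamma-\theta}+h^{-1})|Q_0|$. Summing over $h=1,2,4,\dots$ proves \eqref{eq:local}.
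\end{proof}

\subsection{The weak type inequality}
The passage from the sparse bound to \eqref{eq:FS} adapts an argument of Domingo-Salazar, Lacey and Rey \cite{DLR}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $2/3<\theta_0<\theta$ and put $\alpha=(\theta-\theta_0)/(\theta+\theta_0)$. For bounded $v\ge0$,
\begin{equation}\label{eq:interp}
\|v\|_{\theta_0,Q}\le C\av v_Q^{\alpha}\|v\|_{\theta,Q}^{1-\alpha}.
\end{equation}
Indeed, suppose that the left side equals $1$. Then $\|v\|_{\theta,Q}\ge1$, so $\av{\Phi_\theta(v)}_Q\le C\|v\|_{\theta,Q}^2$. H\"older's inequality gives $1\le\av v_Q^{1-\theta_0/\theta}\av{\Phi_\theta(v)}_Q^{\theta_0/\theta}$, and \eqref{eq:interp} follows.

We may assume that $w$ is bounded. Let $W=\int|f|M_{L(\log L)^\theta}w$ and $E=\{|Tf|>1,\ Mf\le1\}$. By homogeneity and \cite{FS}, it suffices to show that $w(E)\le CW$. Proposition \ref{prop:sparse}, with exponent $\theta_0$, gives
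\[
w(E)\le C\sum_{k\ge0}\sum_{Q\in\mathcal S_k}|Q|\av f_Q\|w\chi_E\|_{\theta_0,Q},
\]
where $\mathcal S_k=\{Q\in\mathcal S:4^{-k-1}<\av f_Q\le4^{-k}\}$. Intervals with $\av f_Q>1$ do not appear, because they miss $E$.

For $Q\in\mathcal S_k$, the members of $\mathcal S_k$ strictly inside $Q$ carry at most half of $\int_Q|f|$. Removing them from $Q$ leaves pairwise disjoint sets. Hence
\begin{equation}\label{eq:Sk}
\sum_{Q\in\mathcal S_k}|Q|\av f_Q\|w\|_{\theta,Q}\le2W .
\end{equation}
Let $\widetilde Q$ be the union of the members of $\mathcal S_k$ lying $2^k$ generations below $Q$ in $\mathcal S_k$. The sets $Q\setminus\widetilde Q$ have overlap at most $2^k$, and $|\widetilde Q|\le8^{-2^k}|Q|$. Splitting $w$ at the height $2^{2^k}\|w\|_{\theta,Q}$ gives $w(\widetilde Q)\le C2^{-k\theta}|Q|\|w\|_{\theta,Q}$. Therefore
\[
\sum_{Q\in\mathcal S_k}\av f_Q\,w(E\cap Q)\le2^{-k}w(E)+C2^{-k\theta}W .
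\]
Combine this with \eqref{eq:interp}, \eqref{eq:Sk} and H\"older's inequality, and sum over $k$. We get $w(E)\le C(w(E)+W)^\alpha W^{1-\alpha}$. As $w(E)$ is finite, $w(E)\le CW$.

Finally, $\|w\|_{\theta,Q}\le C(r')^\theta\av{w^r}_Q^{1/r}$ for $1<r\le2$. The sharp reverse H\"older inequality \cite{HPR} gives $\av{w^r}_Q^{1/r}\le2\av w_Q$ with $r'=C[w]_{A_\infty}$. So $M_{L(\log L)^\theta}w\le C[w]_{A_\infty}^\theta Mw$, which proves \eqref{eq:A1}.
\end{proof}

\section{Large values of Weyl sums}\label{sec:large}

For a measure $\nu$ on $[0,1)$ and $\xi\in\R^D$, put
\[
\Gamma(y)=(y,y^2,\dots,y^D),\qquad \widehat\nu(\xi)=\int e(\xi\cdot\Gamma(y))\,d\nu(y).
\]
The next theorem takes the place of Vinogradov's mean value theorem. Its proof is a real-variable form of the Linnik--Karatsuba iteration, with separated intervals chosen in the spirit of \cite{BG}. Decoupling \cite{BDG} also gives mean value estimates for separated points, but here the dependence on the degree is essential. In this section all constants are absolute.

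\begin{theorem}\label{thm:large}
Let $0<\kappa\le1/4$, let $D\ge\kappa^{-2}$ be an integer, and let $D\log D\le\kappa^2\log N$. Put $L=N^{\kappa D}$ and $\beta=N^{-\kappa^2}$. If $\nu$ is an $N$-spread measure on $[0,1)$, then the set
\[
\Spec(\nu)=\{\xi\in[-L,L]^D:|\widehat\nu(\xi)|\ge\beta\}
\]
can be covered by $L^{C_0\kappa D}=\beta^{-C_0D^2}$ cubes of side $2$, where $C_0\geq1$ is absolute.
\end{theorem}

We fix a function $\phi\ge\chi_{[-2,2]}$ in the Schwartz class whose Fourier transform is supported in $[-1,1]$.

\begin{proof}
Note that $D\ge16$ and $D^D\le1/\beta\le N^{1/16}$. Choose powers of two $\tau$ and $R$ with
\[
\tau\le N^{-1/(4D)}<2\tau,\qquad 16D^2\le R<32D^2 .
\]

\emph{Step 1: a chain of intervals.} Let $\xi\in\Spec(\nu)$, $P(y)=\xi\cdot\Gamma(y)$ and $F(I)=|\int_Ie(P)\,d\nu|$. Start from $J_0=[0,1)$. For $0\le t<D$, let $I_t$ maximize $F(I)|I|^{-1/2}$ among the standard dyadic intervals $I\subset J_t$ with $|I|\ge1/N$. Let $J_{t+1}$ maximize $F$ among the dyadic subintervals of $I_t$ of length $\tau|I_t|$. Then
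\[
\frac{F(J_{t+1})}{|J_{t+1}|}\ge\frac{F(I_t)}{|I_t|}\ge\Big(\frac{|J_t|}{|I_t|}\Big)^{1/2}\frac{F(J_t)}{|J_t|}.
\]
Since $F(J_0)\ge\beta$ and $F(I_t)\le|I_t|$, we obtain
\begin{equation}\label{eq:skip}
F(I_t)\ge\beta|I_t|,\qquad \prod_{i\le t}\frac{|J_i|}{|I_i|}\le\beta^{-2}.
\end{equation}
Inductively, all these intervals have length at least $\beta^2\tau^D\ge N^{-1/2}$, so the construction can be completed.

Divide $I_t$ into $R$ equal parts. By maximality each has $F\le R^{-1/2}F(I_t)$. Hence at least $R^{1/2}/2\ge2D$ of them have $F\ge F(I_t)/(2R)$. Among these choose pairwise nonadjacent parts $U_{t,1},\dots,U_{t,D}$. They satisfy
\begin{equation}\label{eq:U}
F(U_{t,i})\ge\beta^2|I_t| .
\end{equation}
The number of possible patterns $(I_t,J_{t+1},U_{t,i})_{t,i}$ is at most $(2N)^{2D}R^{D^2}\le\beta^{-CD^2}$. So it suffices to cover the set $\mathcal P$ of polynomials that produce one fixed pattern.

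For $I=[a,a+|I|)$, let $\|P\|_I$ be the largest modulus of a nonconstant coefficient of $y\mapsto P(a+|I|y)$. Let $\mathcal N(I)$ be the least number of balls of radius $1$ for $\|\cdot\|_I$ that cover $\mathcal P$. We must bound $\mathcal N(J_0)$. By the binomial theorem,
\begin{equation}\label{eq:norms}
\|P\|_I\le2\,(2|I|/|J|)^D\|P\|_J,\qquad J\subset I .
\end{equation}
In particular,
\begin{equation}\label{eq:a}
\mathcal N(J_t)\le3^D(2|J_t|/|I_t|)^{D^2}\mathcal N(I_t).
\end{equation}

\emph{Step 2: one link of the chain.} We claim that
\begin{equation}\label{eq:b}
\mathcal N(I_t)\le\beta^{-CD}\mathcal N(J_{t+1}).
\end{equation}
By \eqref{eq:norms}, a unit ball for $J_{t+1}$, with center $P_0$, lies in the ball for $I_t$ with the same center and radius $r=2(2/\tau)^D\le N^{1/2}$. Rescale $I_t$ to $[0,1)$, and let $\nu_i$ be the image of $|I_t|^{-1}e(P_0)\nu|_{U_{t,i}}$. These measures are $N^{1/2}$-spread and have mass at most $1$. Their supports are at distance at least $1/R$ from each other.

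Majorize the cube $[-2r,2r]^D$ by $\prod_k\phi(\zeta_k/r)$. This gives
\[
\int_{[-2r,2r]^D}\prod_{i=1}^D|\widehat{\nu_i}(\zeta)|^2\,d\zeta\le(Cr)^D\,\Big(\prod_i|\nu_i|\times|\nu_i|\Big)(\Omega),
\]
where $\Omega$ is the set of $(y_i,y_i')_{i\le D}$ on which $p_k=\sum_i(y_i^k-y_i'^k)$ satisfies $|p_k|\le1/r$ for $1\le k\le D$. We have the identity of power series
\[
\prod_i(1-y_i'z)=\prod_i(1-y_iz)\,\exp\Big(\sum_{k\ge1}p_k\frac{z^k}{k}\Big).
\]
On $\Omega$, the coefficients of $z,\dots,z^D$ in the exponential are bounded by those of $(1-z)^{-1/r}$, hence by $1/r$. So the coefficients of $\prod_i(x-y_i)$ and $\prod_i(x-y_i')$ differ by at most $2^D/r$. Evaluating at $x=y_i$ and using the separation of the supports, we find
\[
|y_i-y_i'|\le A/r,\qquad A=D2^DR^{D-1}\le\beta^{-C}.
\]
The measures are spread at this scale, so $\Omega$ has measure at most $(2A/r)^D$. The integral above is therefore at most $\beta^{-CD}$.

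Let $P\in\mathcal P$ lie in the ball, and let $\zeta\in[-r,r]^D$ be the vector of nonconstant coefficients of the rescaled $P-P_0$. By \eqref{eq:U}, $|\widehat{\nu_i}(\zeta)|\ge\beta^2$ for all $i$. Thus $|\widehat{\nu_i}|\ge\beta^2/2$ on the cube of side $2\beta^3$ centered at $\zeta$. Comparing with the integral, a set of such $\zeta$ that is $1$-separated in the maximum norm has at most $\beta^{-CD}$ elements. This proves \eqref{eq:b}.

\emph{Step 3: the end of the chain.} We have $|J_D|\le N^{-1/4}$. So for $P\in\mathcal P$ the $k$-th coefficient of $P$, rescaled to $J_D$, is at most $2^{D+1}LN^{-k/4}$. Since $LN^{-k/4}\le1$ for $k\ge4\kappa D$,
\[
\mathcal N(J_D)\le2^{D(D+2)}L^{4\kappa D}\le\beta^{-CD^2}.
\]
Now multiply \eqref{eq:a} and \eqref{eq:b} over $0\le t<D$ and use \eqref{eq:skip}. The result is
\[
\mathcal N(J_0)\le3^{D^2}2^{D^3}\beta^{-2D^2}\beta^{-CD^2}\mathcal N(J_D)\le\beta^{-CD^2}.\qedhere
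\]
\end{proof}

\section{Bilinear sums}\label{sec:bilinear}

Write $\Lambda(\mu,\nu)$ for the integral in Theorem \ref{thm:bilinear}. We will twice prove a bound of the form
\begin{equation}\label{eq:goal}
|\Lambda(\mu,\nu)|\le C\exp\big(-c(\log V)^3/H^2\big),
\end{equation}
for some $H\ge\log V$. In doing so we may assume that $V$ is large and that $H^2\le(\log V)^3$, since otherwise \eqref{eq:goal} is trivial. Put
\[
\kappa=\frac1{200C_0},\quad N=V^\kappa,\quad D=\Big\lceil\frac{H}{\kappa\log N}\Big\rceil,\quad D_1=\lfloor D/8\rfloor,\quad \rho=N^{-3\kappa},
\]
and let $L,\beta$ be as in Theorem \ref{thm:large}. Then $\kappa^{-2}\le D\le C(\log N)^{1/2}$, so that theorem applies. Every factor $e^{CD^2\log D}$ is $L^{o(D)}$ as $V\to\infty$. Moreover,
\[
e^H\le L\le e^HN^\kappa,\qquad \rho^D=L^{-3},\qquad D_1\ge D/9,\qquad \rho^{D_1+1}\ge L^{-3/7}.
\]

We use two observations. First, restrict a $V$-spread measure to an interval of length $\rho$, divide it by $\rho$, and rescale the interval to $[0,1)$. The result is $N$-spread. Second, let $\mathbf A$ be a real $D\times D_1$ matrix whose first $D_1$ rows form the matrix $\mathbf A_1$. Projecting the cubes of Theorem \ref{thm:large} on the first $D_1$ coordinates gives
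\begin{equation}\label{eq:volume}
\big|\{\eta\in\R^{D_1}:\mathbf A\eta\in\Spec(\sigma)\}\big|\le\frac{2^DL^{D/200}}{|\det\mathbf A_1|}
\end{equation}
for every $N$-spread measure $\sigma$ on $[0,1)$.

\subsection{Proof of Theorem \ref{thm:bilinear}}
Take $H=\log\lambda$. Cut $X$ and $Y$ into intervals of length $\rho$. By the first observation, it suffices to prove \eqref{eq:goal} for the phase $\lambda(z+\rho x-\rho y)^{-b}$, where $z\in[1/4,4]$, and for $N$-spread measures $\mu,\nu$ on $[0,1)$. With $(b)_k=b(b+1)\cdots(b+k-1)$,
\[
(z+\rho x-\rho y)^{-b}=\sum_{k,l\ge0}c_{kl}x^ky^l,\qquad c_{kl}=\frac{(-1)^k(b)_{k+l}}{k!\,l!}\,z^{-b}\Big(\frac\rho z\Big)^{k+l}.
\]
We have $|c_{kl}|\le C(C\rho)^{k+l}$. So discarding the terms with $\max(k,l)>D$ changes the phase by at most $1/L$. The terms with $k=0$ or $l=0$ can be absorbed in the measures. It remains to bound
\[
\delta=\Big|\iint e\big(\Gamma(x)\cdot\mathbf C\,\Gamma(y)\big)\,d\mu(x)\,d\nu(y)\Big|,\qquad \mathbf C=(\lambda c_{kl})_{1\le k,l\le D}.
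\]

Let $\mathbf A$ consist of the first $D_1$ columns of $\mathbf C$. For $a>0$ we have $(a)_{i+k}=(a)_i(a+i)_k$, and $(a+i)_k$ is a monic polynomial of degree $k$ in $i$. Hence Vandermonde's formula gives
\[
\det\big((a)_{i+k}\big)_{0\le i,k<D_1}=\prod_{k<D_1}k!\,(a)_k .
\]
Apply this with $a=b+2$, noting that $(b)_{k+l}=(b)_2(b+2)_{k+l-2}$. Since $\lambda\ge L^{1-1/D}$, we get
\[
|\det\mathbf A_1|\ge\lambda^{D_1}\rho^{D_1(D_1+1)}e^{-CD^2\log D}\ge L^{D_1/2}\ge L^{D/18}.
\]
By \eqref{eq:volume}, the set of $\eta$ with $\mathbf A\eta\in\Spec(|\mu|)$ has measure at most $L^{-D/25}$.

As in Vinogradov's method, we now pass to sums of many variables. Let $r=\lceil D^2/\kappa\rceil$, so that $\beta^r\le L^{-D}$. For $\mathbf x\in[0,1)^r$ put $\xi(\mathbf x)=\mathbf C^{T}\sum_{i\le r}\Gamma(x_i)$. Since $Cr\rho\le1$, the vector $\xi(\mathbf x)$ lies in $[-L,L]^D$. So does $\mathbf A\eta$ for $\eta\in[-1,1]^{D_1}$. Let $\mathcal B\subset\R^D$ be a cube of side $2$. Majorizing its first $D_1$ sides by translates of $\phi$, we get
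\[
|\mu|^{\otimes r}\{\mathbf x:\xi(\mathbf x)\in\mathcal B\}\le C^D\int_{[-1,1]^{D_1}}\big|\widehat{|\mu|}(\mathbf A\eta)\big|^r\,d\eta\le C^DL^{-D/25}.
\]

By H\"older's inequality, there is a measure $\nu'$ with $|\nu'|=|\nu|$ such that
\[
\delta^r\le\int\widehat\mu(\mathbf C\,\Gamma(y))^r\,d\nu'(y)=\int\widehat{\nu'}(\xi(\mathbf x))\,d\mu^{\otimes r}(\mathbf x).
\]
Cover $\Spec(\nu')$ using Theorem \ref{thm:large}, and apply the preceding estimate to each cube. This gives
\[
\delta^r\le\beta+L^{D/200}C^DL^{-D/25}\le2\beta .
\]
Thus $\delta\le2\exp(-c\log N/D^2)$. As $D\le CH/\log N$, this is \eqref{eq:goal}. \qed

\subsection{Very high frequencies}
Theorem \ref{thm:bilinear} says nothing when $\lambda$ is very large. In that range we use instead a bound on the density of $\mu$.

\begin{lemma}\label{lem:high}
In the setting of Theorem \ref{thm:bilinear}, suppose that $d\mu=G\,dx$ with $|G|\le e^h$, that $V\le e^h$, and that $\lambda\ge e^{63h}$. Then $|\Lambda(\mu,\nu)|\le C\exp(-c(\log V)^3/h^2)$.
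\end{lemma}

\begin{proof}
Take $H=20h$. Then $e^{20h}\le L\le e^{21h}$ and $\lambda\ge L^3$. After cutting $Y$ into intervals of length $\rho$, it suffices to bound $\int_X|G||u|$, where
\[
u(x)=\int e\big(\lambda(x-y_0-\rho y)^{-b}\big)\,d\nu(y),
\]
$y_0\in Y$, and $\nu$ is $N$-spread on $[0,1)$. Note that $|u|\le1$.

Let $\delta=(4\beta)^{1/D_1}$ and $E=\{x\in X:|u(x)|\ge\delta\}$. Cut $X$ into cells of length $L/\lambda$. Call a cell \emph{rich} if $E$ occupies a proportion at least $e^{-2h}$ of it. Let $a_1,\dots,a_p$ be a maximal $\rho$-separated set of left endpoints of rich cells. We claim that $p\le\rho^{-1/2}$. If so, the rich cells are covered by $\rho^{-1/2}$ intervals of length $3\rho$, and
\[
\int_X|G||u|\le C\delta+Ce^{-h}+3\rho^{1/2},
\]
which implies the lemma.

Suppose that $p>\rho^{-1/2}$. Put $z_i=a_i-y_0$ and $E_i=\{t\in[0,L]:a_i+t/\lambda\in E\}$, so that $|E_i|\ge L^{9/10}$. For suitable unimodular functions $\omega_i$, the functions
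\[
\varphi_i(y)=\frac1{|E_i|}\int_{E_i}\omega_i(t)\,e\big(\lambda(z_i+t/\lambda-\rho y)^{-b}\big)\,dt
\]
satisfy $\int\varphi_i\,d\nu\ge\delta$. By H\"older's inequality,
\[
\int\Big(\frac1p\sum_i|\varphi_i|\Big)^{D_1}d|\nu|\ge4\beta .
\]
Expand the power. The terms with a repeated index contribute at most $D_1^2/p\le\beta$. So, after relabeling, $\int\prod_{i\le D_1}|\varphi_i|\,d|\nu|\ge3\beta$.

For $0\le t\le L$, Taylor's formula gives
\[
\lambda(z_i+t/\lambda-\rho y)^{-b}=\lambda(z_i-\rho y)^{-b}+t\sum_{k=0}^DA_{ki}y^k+O(1/L),
\]
where $A_{ki}=-b\,\frac{(b+1)_k}{k!}\,\rho^kz_i^{-b-1-k}$. Let $\mathbf A=(A_{ki})$, with $1\le k\le D$ and $1\le i\le D_1$. Absorb the first terms, and the argument of $\prod_i\varphi_i$, in a measure $\nu'$ with $|\nu'|=|\nu|$. We find that $|\widehat{\nu'}(\mathbf A\eta)|$ has average at least $2\beta$ over $\eta\in\prod_{i\le D_1}E_i$. These vectors $\mathbf A\eta$ lie in $[-L,L]^D$. Consequently
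\[
\big|\{\eta:\mathbf A\eta\in\Spec(\nu')\}\big|\ge\beta L^{9D_1/10}.
\]
On the other hand, the $z_i\in[1/4,4]$ are $\rho$-separated, so Vandermonde's formula gives $|\det\mathbf A_1|\ge e^{-CD^2}\rho^{D_1^2}\ge L^{-D_1/2}$. By \eqref{eq:volume}, the same set has measure at most $2^DL^{11D_1/20}$. Since $\beta\ge1/L$, this is a contradiction.
\end{proof}

\subsection{Proof of Proposition \ref{prop:single}}\label{sec:single}
Dilate by $2^j$ and put $\lambda=2^{jb}\ge2^{sb}$. We must bound
\[
\iint\frac{\psi(x-y)}{|x-y|}\,e(\lambda|x-y|^{-b})F(y)G(x)\,dx\,dy
\]
by $Cs^{-20}$. Here $F$ and $G$ are supported in an interval of length $8$, the measure $F\,dy/17$ is $2^s$-spread, and $G\,dx/17$ is $2^m$-spread.

Cut the supports into intervals of length $1/8$. After a reflection if necessary, each pair $X,Y$ that contributes has $X-Y\subset[1/4,4]$. Write $\psi(t)/|t|$ as an absolutely convergent Fourier integral, and absorb the resulting characters in $F$ and $G$. It remains to bound $\Lambda(\mu,\nu)$, where $\nu$ is $2^s$-spread, and $\mu$ is $2^m$-spread with density at most $e^h$.

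Let $u(x)=\int e(\lambda(x-y)^{-b})\,d\nu(y)$. The phase $\lambda((x-y)^{-b}-(x-y')^{-b})$ has a monotone derivative in $x$, of size at least $c\lambda|y-y'|$. By van der Corput's lemma,
\[
\int_X|u|^2\le C\iint\frac{d|\nu|(y)\,d|\nu|(y')}{1+\lambda|y-y'|}\le C\max(2^{-s},\lambda^{-1/2})\le C2^{-cs}.
\]
Thus $|\Lambda(\mu,\nu)|\le Ce^h2^{-cs/2}$. This suffices if $s\ge C_1h$, for a large constant $C_1$.

Now let $s<C_1h$. We may assume that $h$ is large. Both measures are $V$-spread with $V=2^{m\min(1,b)}$, and $V\le\min(\lambda,e^h)$. Apply Theorem \ref{thm:bilinear} if $\lambda\le e^{63h}$, and Lemma \ref{lem:high} otherwise. In both cases
\[
|\Lambda(\mu,\nu)|\le C\exp(-cm^3/h^2)\le C\exp(-ch^{3\gamma-2})\le Cs^{-20}.
\]
The last step is where $\gamma>2/3$ is needed. \qed

\section{Lattice sums and Bochner--Riesz multipliers}\label{sec:lower}

Theorem \ref{thm:lower} is a consequence of a general test for convolution operators. Call $m\in\Z^n$ \emph{even} if $m\in2\Z^n$, and \emph{odd} otherwise.

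\begin{lemma}\label{lem:periodic}
Let $T$ be given by convolution with $k$ away from the support of the function. Let $A\ge2$ and $X\ge1$. Suppose that
\[
|k(m)|\le C|m|^{-n},\qquad |k(x)-k(m)|\le C|m|^{-n-1}
\]
whenever $m\in\Z^n$, $0<|m|\le3X$ and $|x-m|\le2e^{-A}$. Let $S$ be the sum of $k(m)$ over the odd $m$ with $|m|\le X$. Then there are weights with $[w_1]_{A_1}\le CA$ and $[w_2]_{A_2}\le CA$ such that
\[
\|T\|_{L^1(w_1)\to L^{1,\infty}(w_1)}\ge cA(|S|-C),\qquad \|T\|_{L^2(w_2)}\ge cA^{1/2}(|S|-C).
\]
\end{lemma}

\begin{proof}
Let $B_m$ be the ball of radius $e^{-A}$ centered at $m$. Let $f\ge0$ be supported in the balls $B_m$ with $m$ odd and $|m|\le2X$, with the same integral $a$ on each. Let $E$ be the union of the balls $B_{m_0}$ with $m_0$ even and $|m_0|\le X$. Both families have about $X^n$ members. For $x\in B_{m_0}\subset E$,
\[
Tf(x)=a\sum_{m\text{ odd},\ |m|\le2X}k(m_0-m)+O(a)=aS+O(a),
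\]
because the points $m_0-m$ include all odd points of modulus at most $X$, and have modulus at most $3X$. We may assume that $|S|$ exceeds the constant in the error term.

Take $w_1(x)=\operatorname{dist}(x,2\Z^n)^{-n+1/A}$. On small cubes it behaves like a power weight with $A_1$ constant $O(A)$. On large cubes its average is $O(A)$, and $w_1\ge c$. Hence $[w_1]_{A_1}\le CA$. Moreover $w_1(E)\ge cAX^n$ and $\|f\|_{L^1(w_1)}\le CaX^n$. This gives the first bound.

Define $w_2$ on each cell $m+[-\frac12,\frac12)^n$ by
\[
w_2(x)=\begin{cases}A^{-1/2}|x-m|^{-n+1/A},&m\text{ even},\\ A^{1/2}|x-m|^{n-1/A},&m\text{ odd}.\end{cases}
\]
On cubes of side at least $1/4$, both $w_2$ and $1/w_2$ have average $O(A^{1/2})$. A smaller cube either lies in one cell, where $w_2$ is a power weight with $A_2$ constant $O(A)$, or stays at distance at least $1/4$ from $\Z^n$, where $cA^{-1/2}\le w_2\le CA^{1/2}$. Hence $[w_2]_{A_2}\le CA$.

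Take $f=1/w_2$ on the odd balls above, approximating by smooth functions if necessary. Then $a$ is comparable to $A^{1/2}$, $\|f\|_{L^2(w_2)}^2\le CaX^n$ and $w_2(E)\ge caX^n$. This gives the second bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Both hypotheses are unchanged when the kernel $K$ is replaced by a dilate $k(x)=t^nK(tx)$. So each of them gives $|S|\le CA^\theta$ whenever Lemma \ref{lem:periodic} applies to $k$.

For $T_b$ take $t=\lambda^{-1/b}$, with $\lambda\ge1$. Then $k(x)=e(\lambda|x|^{-b})/|x|$ for $|x|\le\lambda^{1/b}$, and $|k'(x)|\le C\lambda|x|^{-2}$ for $1/2\le|x|<\lambda^{1/b}$. The lemma applies with $A=2+\log\lambda$ and $1\le X\le\lambda^{1/b}/4$. The terms with $\lambda^{1/b}/4<m\le\lambda^{1/b}$ contribute $O(1)$. So the sum in \eqref{eq:sum1}, restricted to odd $m$, is at most $C(2+\log\lambda)^\theta$. Now write each integer as $2^im$ with $m$ odd. Apply this bound with parameters $2^{-ib}\lambda$ and $2^{-i}X$, and sum with the weights $2^{-i}$. This gives \eqref{eq:sum1}.

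The kernel of $B$ is a constant multiple of $J_{n-1/2}(2\pi|x|)\,|x|^{1/2-n}$. Take $t=\lambda$. The asymptotic expansion of the Bessel function gives, with $c_n\ne0$,
\[
k(x)=c_n|x|^{-n}\cos(2\pi\lambda|x|-n\pi/2)+O(|x|^{-n-1}),\qquad |x|\ge1/2 .
\]
The lemma applies with $A=2+2\log\lambda$ and $1\le X\le\lambda$, and bounds the part of \eqref{eq:sum2} with $m$ odd. Write each nonzero lattice point as $2^im$ with $m$ odd. Apply the bound with parameters $2^i\lambda\le\lambda^2$ and $2^{-i}X$, and sum with the weights $2^{-in}$. This gives \eqref{eq:sum2}.
\end{proof}

The lemma also shows that oscillation alone does not account for Theorem \ref{thm:main}. Consider the kernel $e(x^2)/|x|$ on $|x|\ge1$, and take $t=\lambda^{1/2}$ with $\lambda$ a large integer. The lemma applies with $X=\lambda$ and $A=3\log\lambda$, and $S$ is comparable to $\log\lambda$. For this kernel the $A_1$ exponent is therefore at least $2$.

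\end{document}
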